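\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\ki}{\chi^{\mathcal G}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gdim}{\operatorname{G\text{-}dim}}
\newcommand{\frank}{\operatorname{f\text{-}rank}}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\coker}{Coker}
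\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The G-Euler characteristic controls Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sather-Wagstaff and White proved that a module of finite G-dimension has finite projective dimension when its G-Euler characteristic equals its rank. We show that, over every local ring, the difference of these two numbers is comparable to each Betti number beyond the G-dimension, with explicit constants that do not depend on the module. The module need not have a rank. The main step bounds the number of generators of a high syzygy linearly in its arithmetic degree. We also answer a question of Sather-Wagstaff and White by realizing every positive integer as the common value of their global invariants.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the size of the G-Euler characteristic $\ki(M)$, the alternating sum of the relative Betti numbers of a finitely generated module $M$ of finite G-dimension over a local ring $(R,\m,k)$. Sather-Wagstaff and White introduced this invariant and proved the following facts~\cite[(2.6), (2.9), (2.10)]{SW}.
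\begin{enumerate}
\item\label{i1} If $M$ has rank, then $\ki(M)\geq\rank(M)$, and equality holds exactly when $\pdim(M)<\infty$.
\item\label{i2} One has $\ki(M)=0$ exactly when $\pdim(M)<\infty$ and $M$ is killed by a regular element.
\end{enumerate}
These statements do not say what a small positive value of $\ki(M)-\rank(M)$ implies about $M$. We show that this number determines the higher Betti numbers of $M$ up to bounded factors.

To dispense with the rank hypothesis, write $\frank$ for the largest rank of a free direct summand, and set
$$\rho(M)=\min_{\p\in\ass(R)}\frank_{R_\p}(M_\p)\qquad\text{and}\qquad\exc(M)=\ki(M)-\rho(M).$$
We call $\exc(M)$ the \emph{excess} of $M$. When $M$ has rank, $\rho(M)$ is that rank. Our main result is the following; see Theorem~\ref{main}.

\begin{intthm}\label{A}
For each local ring $R$ there is an explicit constant $C=C(R)$ with the following property. If $M\neq0$ is a finitely generated $R$-module of finite G-dimension and $n>\gdim(M)$, then
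$$\beta_n(M)\leq C\,\beta_{n-1}(k)\exc(M)\qquad\text{and}\qquad 0\leq\exc(M)\leq C\,\beta_{n-1}(k)\,\beta_n(M).$$
If $R$ is Cohen--Macaulay, then $C$ is the multiplicity $e(R)$.
\end{intthm}

Facts~\eqref{i1} and~\eqref{i2} follow from the case of excess zero. Over a Cohen--Macaulay ring, Theorem~\ref{A} comes quickly from the classical inequality $\beta_0(Z)\leq e(Z)$ for maximal Cohen--Macaulay modules; see~\cite{BHU}. The difficulty lies with other rings, over which that inequality can fail for totally reflexive modules by an arbitrarily large factor. We replace it with the next result, which does not involve G-dimension; see Theorem~\ref{syz}. Here $\adeg$ is the arithmetic degree, and $\gamma(R)$ is computed from the annihilators of the local cohomology of $R$.

\begin{intthm}\label{B}
Let $R$ be a local ring of dimension $d$. Each finitely generated $d$th syzygy $Z$ satisfies
$$\beta_n(Z)\leq\gamma(R)\adeg(Z)\,\beta_n(k)\qquad\text{for all $n\geq0$.}$$
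\end{intthm}

The closest earlier result that we know is due to Kimura~\cite{Ki}, who bounds the ratios of consecutive high Betti numbers uniformly over any local ring. Those ratios do not bound a Betti number by the rank of the corresponding syzygy, since that rank is an alternating sum of Betti numbers; such a bound is what Theorem~\ref{A} requires. A different uniform property of $d$th syzygies, of Artin--Rees type, was established by Aberbach, Hosry and Striuli~\cite{AHS}.

The least values of $\ki$ over a given ring are recorded in~\cite[Sec.~5]{SW} by the invariants
\begin{align*}
\epsilon_i(R)&=\inf\{\ki(M)\mid\gdim(M)\leq i,\ \pdim(M)=\infty\},\\
\tau_i(R)&=\inf\{\exc(M)\mid\gdim(M)\leq i,\ \pdim(M)=\infty,\ \text{$M$ has rank}\}.
\end{align*}
That paper gives rings for which all of them equal $1$, and it leaves open whether they can have a large common value. We show that every value occurs; see Theorem~\ref{global}.

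\begin{intthm}\label{C}
For each integer $N\geq1$ there is a Cohen--Macaulay local ring $R$ of dimension one such that $\epsilon_i(R)=\tau_j(R)=N$ for all $i,j\geq0$.
\end{intthm}

Theorems~\ref{B} and~\ref{A} are proved in Sections~\ref{sec:syz} and~\ref{sec:euler}, and Theorem~\ref{C} in Section~\ref{sec:global}. Section~\ref{sec:comp} examines the constant $C(R)=\gamma(R)\adeg(R)$. The value $e(R)$ is attained over Gorenstein rings of every multiplicity, while no function of $e(R)$ and $\dim(R)$ serves for all rings. The factor $\gamma(R)$ has the right order of growth in Theorem~\ref{B}. We have not been able to decide whether this factor can be omitted from Theorem~\ref{A}.

\section{Background}

\emph{In what follows, $(R,\m,k)$ is a commutative noetherian local ring of dimension $d$. Modules are finitely generated, apart from local cohomology modules and injective hulls.}

\begin{para}
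A module $Z$ is an \emph{$n$th syzygy} if there is an exact sequence $0\to Z\to F_{n-1}\to\cdots\to F_0$ with each $F_i$ free. We write $\Omega^nM$ for the $n$th syzygy in a minimal free resolution of $M$, and $(-)^*=\Hom_R(-,R)$. Summands, duals and syzygies of totally reflexive modules are totally reflexive, and a totally reflexive module is an $n$th syzygy for every $n$. If $\gdim(M)<\infty$, then $M_\p$ is totally reflexive for each $\p\in\ass(R)$. See~\cite{Ch} for these facts.
\end{para}

\begin{para}\label{approx}
If $g=\gdim(M)$ is finite, there is an exact sequence
$$0\to K\to G\to M\to0$$
with $G$ totally reflexive and $\pdim(K)<g$; see~\cite{AM}. By~\cite[(2.2)]{SW} one has $\ki(M)=\beta_0(G)-\rank(K)$. In particular, $\ki(M)=\beta_0(M)$ when $M$ is totally reflexive.
\end{para}

\begin{para}\label{adeg}
Assume that $R$ is complete and $k$ is infinite. For a module $X$ with $\dim(X)\leq i$, let $e_i(X)$ be the multiplicity of $X$ if $\dim(X)=i$, and zero otherwise. Let $K^i(X)$ be the Matlis dual of $\HH^i_\m(X)$. By local duality it is finitely generated of dimension at most $i$, and
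$$e_i(K^i(X))=\sum_{\dim(R/\p)=i}\ell\bigl(\HH^0_{\p R_\p}(X_\p)\bigr)\,e(R/\p);$$
see~\cite[Sec.~3.5 and (8.1.1)]{BH}. We denote this number by $\adeg_i(X)$. The \emph{arithmetic degree} of Bayer and Mumford~\cite{BM} is $\adeg(X)=\sum_i\adeg_i(X)$.

For an arbitrary local ring $R$, let $R'$ be the completion of $R[T]_{\m R[T]}$ and set $\adeg(X)=\adeg(X\otimes_RR')$. If $X$ is Cohen--Macaulay, then $\adeg(X)=e(X)$.
\end{para}

\begin{para}\label{superficial}
Assume that $k$ is infinite and $d>0$, and fix a module $X$. Every $y\in\m$ whose class lies in a suitable nonempty Zariski open subset of $\m/\m^2$ is superficial for $X$. For such $y$ the module $0:_Xy$ has finite length, and
\begin{align*}
e_i(X/yX)&=e_{i+1}(X)&&\text{if $i\geq1$ and $\dim(X)\leq i+1$,}\\
\ell(X/yX)&=e_1(X)+\ell(0:_Xy)&&\text{if $\dim(X)\leq1$.}
\end{align*}
See~\cite[Secs.~8.5 and 11.1]{HS}.
\end{para}

\section{Generators of syzygies}\label{sec:syz}

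We begin by specifying the constants.

\begin{defn}\label{const}
Assume that $R$ is complete and $k$ is infinite, and set
$$\fb_i=\prod_{j=0}^i\ann_R\HH^j_\m(R).$$
Then $\dim(R/\fb_i)\leq i$ by~\ref{adeg}. Hence there is a least integer $a=a(R)\geq0$ such that, for $1\leq i<d$, the quotient of $\operatorname{gr}_\m(R/\fb_i)$ by $i$ general linear forms vanishes in degree $a$. For arbitrary $R$, put $a(R)=a(R')$. Finally, set
$$\gamma(R)=\prod_{j=0}^{d-2}\bigl(1+2^ja(R)\bigr)\qquad\text{and}\qquad C(R)=\gamma(R)\adeg(R).$$
If $R$ is Cohen--Macaulay or $d\leq1$, then $a(R)=0$ and $\gamma(R)=1$.
\end{defn}

The following observation is well known.

\begin{lem}\label{ann}
If $Z$ is an $n$th syzygy, then $\fb_i\HH^i_\m(Z)=0$ for $0\leq i<n$.
\end{lem}

\begin{proof}
Choose an exact sequence $0\to Z\to F\to Y\to0$ with $F$ free and $Y$ an $(n-1)$st syzygy. Now induct on $i$, using the exact sequence $\HH^{i-1}_\m(Y)\to\HH^i_\m(Z)\to\HH^i_\m(F)$.
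\end{proof}

The next result is Theorem~\ref{B}. Its proof alternates between removing the finite length part of a module and cutting by a general hyperplane. This procedure, and the way it bounds Betti numbers in Step~1, come from the theory of cohomological degrees~\cite{DGV,Gu}. The additional point is Step~3: for a high syzygy, the length removed at one stage is controlled by the length removed at the \emph{next} stage.

\begin{thm}\label{syz}
If $Z$ is a $d$th syzygy, then $\beta_n(Z)\leq\gamma(R)\adeg(Z)\beta_n(k)$ for each $n\geq0$.
\end{thm}

\begin{proof}
Passing to $R'$ changes none of the terms, so assume that $R$ is complete and $k$ is infinite. Write $a=a(R)$. We choose $y_1,\dots,y_d\in\m$ and define
$$Z_0=Z,\qquad\overline Z_j=Z_j/\HH^0_\m(Z_j),\qquad Z_{j+1}=\overline Z_j/y_{j+1}\overline Z_j$$
in such a way that the following conditions hold.
\begin{enumerate}[\quad(a)]
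\item For $0\leq j<d$, the element $y_{j+1}$ is superficial for $\overline Z_j$ and for every $K^i(Z_j)$. In particular, it is a nonzerodivisor on $\overline Z_j$.
\item For $1\leq j<d$, one has $\m^a\subseteq\fb_j+(y_1,\dots,y_j)$.
\end{enumerate}
By Definition~\ref{const} and Nakayama's Lemma, (b) holds outside the zero set of a nonzero polynomial on $(\m/\m^2)^d$. Choose the $y_j$ one at a time, subject to (a) and to the condition that this polynomial stays nonzero in the remaining variables. Each choice is made in a nonempty open set, so both conditions can be met.

Set $h_j=\ell(\HH^0_\m(Z_j))$. The module $Z_d$ has finite length, so $\overline Z_d=0$.

\emph{Step 1: one has $\beta_n(Z)\leq(h_0+\dots+h_d)\beta_n(k)$.}
A composition series of $\HH^0_\m(Z_j)$ gives $\beta_n(Z_j)\leq h_j\beta_n(k)+\beta_n(\overline Z_j)$. Since $y_{j+1}$ kills $\tor_n^R(\overline Z_j,k)$, this module embeds in $\tor_n^R(Z_{j+1},k)$. Thus $\beta_n(\overline Z_j)\leq\beta_n(Z_{j+1})$, and the claim follows.

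\emph{Step 2: for $1\leq j\leq d$, the module $V_j=\HH^1_\m(Z_{j-1})/y_j\HH^1_\m(Z_{j-1})$ satisfies $h_j=\adeg_j(Z)+\ell(V_j)$.}
The modules $Z_{j-1}$ and $\overline Z_{j-1}$ have the same local cohomology in positive degrees. Multiplication by $y_j$ on $\overline Z_{j-1}$ therefore yields an isomorphism
\begin{equation}\label{h0}
\HH^0_\m(Z_j)\cong0:_{\HH^1_\m(Z_{j-1})}y_j
\end{equation}
and, for $i\geq1$, exact sequences
\begin{equation}\label{hi}
0\to\HH^i_\m(Z_{j-1})/y_j\HH^i_\m(Z_{j-1})\to\HH^i_\m(Z_j)\to0:_{\HH^{i+1}_\m(Z_{j-1})}y_j\to0.
\end{equation}
The Matlis dual of~\eqref{hi} is
$$0\to K^{i+1}(Z_{j-1})/y_jK^{i+1}(Z_{j-1})\to K^i(Z_j)\to0:_{K^i(Z_{j-1})}y_j\to0.$$
By (a) and~\ref{superficial}, it shows that $\adeg_i(Z_j)=\adeg_{i+1}(Z_{j-1})$ for $i\geq1$. Iterating, we get $\adeg_1(Z_{j-1})=\adeg_j(Z)$. Now put $X=K^1(Z_{j-1})$. From~\eqref{h0}, Matlis duality and~\ref{superficial} we obtain
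$$h_j=\ell(X/y_jX)=e_1(X)+\ell(0:_Xy_j)=\adeg_j(Z)+\ell(V_j).$$

\emph{Step 3: one has $V_d=0$, and $\ell(V_j)\leq2^{j-1}a\,h_{j+1}$ for $1\leq j<d$.}
By~\eqref{hi}, the module $V_j$ embeds in $\HH^1_\m(Z_j)$. As $Z_d$ has finite length, this gives $V_d=0$.

Lemma~\ref{ann}, the sequences~\eqref{hi} and induction on $j$ show that
$$\fb_{i+j}^{2^j}\HH^i_\m(Z_j)=0\qquad\text{when $i\geq1$ and $i+j<d$.}$$
Fix $1\leq j<d$. It follows that $V_j$ is killed by $\fb_j^{2^{j-1}}$, and it is also killed by $y_1,\dots,y_j$. Condition (b) then shows that $y_{j+1}^c$ kills $V_j$, where $c=2^{j-1}a$. Hence
$$\ell(V_j)\leq\ell\bigl(0:_{\HH^1_\m(Z_j)}y_{j+1}^c\bigr)\leq c\,\ell\bigl(0:_{\HH^1_\m(Z_j)}y_{j+1}\bigr)=c\,h_{j+1},$$
the last equality being~\eqref{h0}.

To finish, set $s_j=h_j+\dots+h_d$. Steps 2 and 3 give $s_d=\adeg_d(Z)$ and
$$s_j\leq\adeg_j(Z)+(1+2^{j-1}a)s_{j+1}\qquad\text{for $1\leq j<d$.}$$
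Since $h_0=\adeg_0(Z)$, we conclude that $s_0\leq\gamma(R)\adeg(Z)$. Now apply Step~1.
\end{proof}

\begin{cor}\label{embed}
Let $Z$ be a $d$th syzygy that is a submodule of a free module. If $Z_\p$ embeds in $R_\p^r$ for each $\p\in\ass(R)$, then $\beta_n(Z)\leq C(R)\,r\,\beta_n(k)$ for each $n\geq0$.
\end{cor}

\begin{proof}
The associated primes of $Z\otimes_RR'$ belong to $\ass(R')$, and by flatness each $\q\in\ass(R')$ contracts to an associated prime of $R$. Thus $(Z\otimes_RR')_\q$ embeds in $(R'_\q)^r$. The formula in~\ref{adeg} gives $\adeg(Z)\leq r\adeg(R)$, and Theorem~\ref{syz} applies.
\end{proof}

\section{The G-Euler characteristic}\label{sec:euler}

We first reduce the study of the excess to the totally reflexive case.

\begin{lem}\label{reduce}
Let $M\neq0$ have finite G-dimension $g$. There is a totally reflexive module $H$ without nonzero free summands such that
$$\exc(M)=\beta_0(H)-\rho(H)\qquad\text{and}\qquad\beta_n(M)=\beta_n(H)\quad\text{for $n>g$.}$$
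\end{lem}

\begin{proof}
Take the sequence in~\ref{approx} and write $G=H\oplus R^f$, where $H$ has no nonzero free summand. The Betti numbers agree for $n>g$ because $\pdim(K)<g$.

Let $\p\in\ass(R)$. Then $K_\p$ is free and $M_\p$ is totally reflexive, so $G_\p\cong M_\p\oplus K_\p$. Over a local ring $\frank(X)$ is the rank of the evaluation pairing of $X$ and $X^*$ modulo the maximal ideal, so it is additive on direct sums. Therefore $\rho(H)+f=\rho(G)=\rho(M)+\rank(K)$. Subtract this from $\beta_0(H)+f=\ki(M)+\rank(K)$.
\end{proof}

Here is Theorem~\ref{A}.

\begin{thm}\label{main}
Let $M\neq0$ have finite G-dimension, and let $n>\gdim(M)$.
\begin{enumerate}[\quad\rm(a)]
\item One has $\exc(M)\geq0$ and $\beta_n(M)\leq C(R)\,\beta_{n-1}(k)\exc(M)$.
\item One has $\exc(M)\leq C(R)\,\beta_{n-1}(k)\,\beta_n(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be as in Lemma~\ref{reduce}, with minimal free resolution $F$.

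(a) For $\p\in\ass(R)$, choose a surjection $H_\p\to R_\p^{\rho(H)}$. The kernel of the composite $(F_0)_\p\to R_\p^{\rho(H)}$ is free of rank $\beta_0(H)-\rho(H)=\exc(M)$, and it contains $(\Omega^1H)_\p$. In particular $\exc(M)\geq0$. As $\Omega^1H$ is totally reflexive, Corollary~\ref{embed} gives
$$\beta_n(M)=\beta_{n-1}(\Omega^1H)\leq C(R)\exc(M)\,\beta_{n-1}(k).$$

(b) The module $W=(\Omega^nH)^*$ is totally reflexive and embeds in $F_n^*$. Since $H$ is totally reflexive, the sequence
$$0\to H^*\to F_0^*\to\cdots\to F_{n-1}^*\to W\to0$$
is exact. Every homomorphism $H\to R$ has image in $\m$, so $H^*\subseteq\m F_0^*$. The sequence is thus the start of a minimal free resolution of $W$, and $\beta_{n-1}(W)=\beta_0(H)$. Corollary~\ref{embed}, with $r=\beta_n(M)$, yields
$$\exc(M)\leq\beta_0(H)=\beta_{n-1}(W)\leq C(R)\,\beta_n(M)\,\beta_{n-1}(k).\qedhere$$
\end{proof}

In particular, $\exc(M)=0$ if and only if $\pdim(M)<\infty$. Since $\ki(M)=\rho(M)+\exc(M)$ is a sum of nonnegative terms, this recovers facts~\eqref{i1} and~\eqref{i2} of the introduction.

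\section{Computations concerning the constants}\label{sec:comp}

Two of the examples below use the following construction.

\begin{para}\label{cosyz}
Let $Z\neq0$ be a totally reflexive module that has rank and has no nonzero free summand. Dualizing a free cover of $Z^*$ gives an exact sequence $0\to Z\to F\to M\to0$ with $F$ free, $M$ totally reflexive and $Z\subseteq\m F$. Hence $\exc(M)=\rank(Z)$ and $\beta_n(M)=\beta_{n-1}(Z)$ for $n\geq1$.
\end{para}

\begin{ex}
Let $R$ be a nonregular Gorenstein ring having an Ulrich module $Z$ with rank, so that $\beta_0(Z)=e(R)\rank(Z)$. For instance, $Z$ may be the cokernel of a generic $e\times e$ matrix, with $e\geq2$, over the hypersurface defined by its determinant. The module $M$ from~\ref{cosyz} satisfies $\beta_1(M)=e(R)\exc(M)$. Thus $C(R)=e(R)$ is the least constant for which Theorem~\ref{A} holds over such a ring.
\end{ex}

\begin{ex}
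Let $(A,\n)$ be a power series ring over $k$ in $d\geq2$ variables, fix $a\geq1$, and set $R=A\ltimes\n^a$. Then $\adeg(R)=2$. The only nonzero local cohomology module of $R$ below degree $d$ is $\HH^1_\m(R)\cong A/\n^a$. Hence $a(R)=a$, and $\gamma(R)$ is a polynomial of degree $d-1$ in $a$.

Suppose that $\beta_0(Z)\leq\gamma'\adeg(Z)$ for all $d$th syzygies $Z$. Taking $Z=\Omega^nk$ gives $\beta_n(k)\leq2\gamma'\beta_{n-1}(k)$ for $n\geq d$. On the other hand, Gulliksen's formula~\cite{Gul} for the Poincar\'e series, $P^R_k=P^A_k/(1-tP^A_{\n^a})$, shows that $\beta_n(k)\geq\beta^A_0(\n^a)^n$. Therefore $2\gamma'\geq\binom{a+d-1}{d-1}$, and the exponent $d-1$ cannot be lowered in Theorem~\ref{B}.
\end{ex}

\begin{ex}
For each $m\geq2$ we construct a local ring $R$ with $\dim(R)=2$ and $e(R)=1$, and a totally reflexive $R$-module $M$ with rank, such that
$$\beta_1(M)>\tbinom m2\exc(M)>0.$$
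Let $B=k[\![x_{ij}]\!]/I_2(x_{ij})$, where $(x_{ij})$ is a generic $m\times m$ matrix. This is a Gorenstein ring whose punctured spectrum $U$ is regular. Let $\q$ be generated by all variables except $x_{11}$ and $x_{12}$, and set $\p=\q+(x_{12})$. Thus $B/\q=k[\![x_{11},x_{12}]\!]$ and $B/\p=k[\![x_{11}]\!]$.

We first find a $B$-module $P$ of finite projective dimension that agrees with $B/\p$ on $U$, by the method of Roberts and Srinivas~\cite{RS}. A perfect complex on $U$ whose class in $K_0(U)$ is zero is the restriction of a perfect $B$-complex~\cite[(5.2.2)]{TT}. As $B/\p$ is the cone of $x_{12}$ on $B/\q$, there is a perfect complex $F$ that agrees with $B/\p$ on $U$. Its homology in nonzero degrees has finite length, and we remove it as follows. Let $B_s$ be the quotient of $B$ by the $s$th powers of a system of parameters; it has finite projective dimension.
\begin{itemize}
\item Suppose that the lowest homology of $F$ is in degree $i<0$. Since $\mathbf R\Gamma(U,F)$ has homology only in degree zero, $\varinjlim_s\Hom_{\mathrm D(B)}(\Sigma^iB_s,F)=\HH_i(\mathbf R\Gamma_{\m_B}F)$ maps onto $\HH_i(F)$. Replace $F$ by the cone of a morphism $\Sigma^iB_s^r\to F$ that is surjective on $\HH_i$.
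\item Suppose that the highest homology is in degree $i>0$. Embed it in $E^r$, where $E$ is the injective hull of $k$, and extend this to a morphism $F\to\Sigma^iE^r$. As $E$ is the increasing union of copies of the $B_s$, the morphism factors through some $F\to\Sigma^iB_s^r$. Replace $F$ by the fiber of the latter.
\end{itemize}
Each operation kills $\HH_i(F)$ and changes only the adjacent homology module on the side of degree zero. After finitely many steps we reach $P$.

Put $J=\ann_B(P)$. Then $\sqrt J=\p$ and $J_\p=\p B_\p$. By prime avoidance, $J$ contains a $B$-regular sequence that generates $\p B_\p$; let $\overline B$ be the quotient of $B$ by it. This ring is Cohen--Macaulay of dimension one. Choose $g\in J$ outside the minimal primes of $\overline B$ other than $\p$, and choose $p\in P$ with nonzero image in $P_\p$. Set
$$S=(\overline B\ltimes P)/\bigl((g,p)\bigr).$$
Since $gP=0$, the $B$-module $S$ is the cokernel of $(g,p)\colon\overline B\to\overline B\oplus P$. This map is injective at each minimal prime of $\overline B$, hence injective, so $\pdim_B(S)<\infty$. Moreover $S_{\mathrm{red}}=B/\p$ and $\ell(S_\p)=1$. Thus $R=S[\![t]\!]$ has dimension two, multiplicity one, and finite flat dimension over $B$.

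The ideal $I=(x_{11},\dots,x_{1m})$ is a maximal Cohen--Macaulay $B$-module, because $B/I$ is Cohen--Macaulay of codimension one. The relations $x_{ij}x_{1l}=x_{il}x_{1j}$ for $j<l$ give $\beta_1(I)\geq m\binom m2$. A complete resolution of $I$ and its dual stay exact after tensoring with $R$. So $X=I\otimes_BR$ is totally reflexive, with the same Betti numbers as $I$. Then $\Omega^1(X/tX)$ is totally reflexive of rank $m$, with $m+\beta_1(I)$ generators. Remove its free summands and apply~\ref{cosyz} to obtain $M$.
\end{ex}

\section{Global invariants}\label{sec:global}

We prove Theorem~\ref{C} by building a ring over which all totally reflexive modules come from matrix factorizations. Their sizes are then bounded below with Clifford algebras, as in the work of Buchweitz, Eisenbud and Herzog~\cite{BEH} on quadrics.

\begin{para}\label{ring}
Fix $N\geq1$. Let $k=\mathbb Q$, and let $L$ be a number field with basis $1=\theta_1,\dots,\theta_N$. For variables $u=u_1,\dots,u_{2N}$, write
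$$x=\sum_{j=1}^N\theta_ju_j,\qquad y=\sum_{j=1}^N\theta_ju_{N+j},\qquad xy=\sum_{j=1}^N\theta_jq_j,$$
with quadratic forms $q_j\in k[u]$. The conjugates $x_1,\dots,x_N,y_1,\dots,y_N$ of $x$ and $y$ are coordinates over $\overline k$, and the $x_iy_i$ span the same space as the $q_j$. Thus $q_1,\dots,q_N$ is a regular sequence. Over $\overline k$, setting $q_2=\dots=q_N=0$ amounts to imposing $x_1y_1=\dots=x_Ny_N$, and the common value is $q_1$.

Extend $q_1,\dots,q_N$ to a system of parameters of $k[\![u]\!]$ by elements $c_1,\dots,c_N\in(u)^3$, and set
\begin{align*}
A&=k[\![u]\!]/(q_2,\dots,q_N,c_1,\dots,c_N),&Q&=\bigl(A[\![w]\!]/(wu_1,\dots,wu_{2N})\bigr)[\![t]\!],\\
f&=q_1+w^2,&R&=Q/(f).
\end{align*}
The ring $Q/(t)$ is the fiber product $A\times_kk[\![w]\!]$, so $f$ is $Q$-regular. Also, $R$ is a power series ring in $t$ over an artinian ring. It is Cohen--Macaulay of dimension one, and its only associated prime is $\p=(u,w)$.
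\end{para}

The next lemma is an instance of known behavior of fiber products; see~\cite{NT}.

\begin{lem}\label{greg}
Every totally reflexive $Q$-module is free.
\end{lem}

\begin{proof}
Choose an $A$-regular linear form $v$. The sequence $t,w-v$ is $Q$-regular with quotient $\Lambda=A/v\m_A$, so it suffices to treat $\Lambda$. This ring has embedding dimension $2N\geq2$, and $v$ is a socle element outside $\m_\Lambda^2$. Hence $\Lambda$ is not Gorenstein. If $G$ is a nonfree $\Lambda$-module with minimal resolution $F$, then $0\neq vF_1\subseteq\Omega^2G\subseteq\m_\Lambda F_1$, so $k$ is a summand of $\Omega^2G$. Were $G$ totally reflexive, $k$ would be as well, and $\Lambda$ would be Gorenstein.
\end{proof}

\begin{para}\label{mf}
A \emph{matrix factorization} of $f$ of size $m$, over $Q$ or $Q_\p$, is a pair of $m\times m$ matrices $(\varphi,\psi)$ with $\varphi\psi=\psi\varphi=f\cdot1$. It is \emph{reduced} if all entries are nonunits. Each factorization is a direct sum of copies of $(1,f)$, copies of $(f,1)$, and a reduced part; see~\cite{Ei}. The module $\coker(\varphi)$ is totally reflexive modulo $f$. The cokernel of a reduced factorization over $Q_\p$ has no nonzero free summand, since it embeds in $\p R_\p^m$ and so is killed by the socle of $R_\p$.

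Conversely, let $H\neq0$ be a totally reflexive $R$-module without nonzero free summands. Then $\gdim_Q(H)=1$ by~\cite[(2.2.8)]{Ch}, so $\pdim_Q(H)=1$ by Lemma~\ref{greg}. Hence $H=\coker(\varphi)$ for a reduced factorization of size $\beta_0(H)$.
\end{para}

\begin{lem}\label{size}
Let $(\varphi,\psi)$ be a reduced matrix factorization of $f$ of size $m\geq1$.
\begin{enumerate}[\quad\rm(a)]
\item If the factorization is over $Q_\p$, then $m\geq N$.
\item If it is over $Q$ and its localization at $\p$ has zero reduced part, then $m\geq2N$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $D=\left(\begin{smallmatrix}0&\varphi\\\psi&0\end{smallmatrix}\right)$ and $\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, so that $D^2=f$ and $\sigma D=-D\sigma$. Modulo $(w)+(u)^3$, write $D=D_0+D_1+D_2$ with $D_j$ homogeneous of degree $j$ in $u$. The coefficients lie in $K=k(\!(t)\!)$ in case (a), and in $k[\![t]\!]$ in case (b). After extending scalars, write
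$$D_1=\sum_{i=1}^N(x_iX_i+y_iY_i)\qquad\text{and}\qquad h_i=X_iY_i+Y_iX_i.$$

(a) Here $D_0=0$, so $D_1^2=q_1$ modulo $(q_2,\dots,q_N)$. Comparing coefficients shows that $X_i^2=Y_i^2=0$, that $X_i$ and $Y_i$ anticommute with $X_j$ and $Y_j$ for $i\neq j$, and that $\sum_ih_i=1$. In particular, each $h_i$ commutes with all $X_j$ and $Y_j$.

Decompose $\overline K{}^{2m}$ into the nonzero joint generalized eigenspaces $V_\lambda$ of $h_1,\dots,h_N$, and put $S_\lambda=\{i\mid\lambda_i\neq0\}$. The operators $X_i$ and $Y_ih_i^{-1}$, for $i\in S_\lambda$, make $V_\lambda$ a module over the Clifford algebra of a hyperbolic form of rank $2|S_\lambda|$. That algebra is a full matrix algebra of size $2^{|S_\lambda|}$, so $2^{|S_\lambda|}$ divides $\dim V_\lambda$.

Since $L\otimes_kK$ is a field, the Galois group of $\overline K/K$ permutes the matrices $h_i$ transitively. They commute and have sum $1$, so they are not all nilpotent, and therefore none is. Thus the sets $S_\lambda$ cover $\{1,\dots,N\}$, and
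\begin{equation}\label{count}
2m\geq\sum_\lambda2^{|S_\lambda|}\geq\sum_\lambda2|S_\lambda|\geq2N.
\end{equation}

(b) Now $D_0\equiv0\pmod t$. The argument of (a) applies modulo $t$, with $k$ in place of $K$, and gives $\overline k{}^{2m}=\bigoplus_\lambda V_\lambda$. In view of~\eqref{count} and the divisibility above, it suffices to show that $\dim V_\lambda\neq2^{|S_\lambda|}$ for each $\lambda$.

From $D^2=f$ we get $D_0^2=0$ and $D_0D_1+D_1D_0=0$. So $D_0$ anticommutes with each $X_i$ and $Y_i$, and it commutes with each $h_i$. Choose a $\overline k$-linear combination $h$ of the $h_i$ whose eigenvalues on the spaces $V_\lambda$ are distinct. By Hensel's Lemma there is a decomposition $\overline k[\![t]\!]^{2m}=\bigoplus_\lambda T_\lambda$, with $T_\lambda/tT_\lambda=V_\lambda$, whose projections $\pi_\lambda$ are polynomials in $h$. They commute with $D_0$ and $\sigma$.

The hypothesis at $\p$ says that the kernel and image of $D_0$ agree once $t$ is inverted. Hence $D_0$ is nonzero on $T_\lambda$. Divide $D_0|_{T_\lambda}$ by the largest possible power of $t$ and reduce modulo $t$, to get an operator $E\neq0$ on $V_\lambda$. As $D_0$ anticommutes with $\pi_\lambda X_i\pi_\lambda$, $\pi_\lambda Y_i\pi_\lambda$ and $\sigma$, the operator $E$ anticommutes with $X_i$, $Y_i$ and $\sigma$ on $V_\lambda$. Thus $\sigma E$ commutes with all $X_i$ and $Y_i$. If $\dim V_\lambda=2^{|S_\lambda|}$, these generate $\operatorname{End}(V_\lambda)$, so $\sigma E$ is a scalar. A scalar that anticommutes with $\sigma$ is zero, which is a contradiction.
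\end{proof}

We can now prove Theorem~\ref{C}.

\begin{thm}\label{global}
Let $R$ be the ring from~\ref{ring}. Each $R$-module $M$ of finite G-dimension and infinite projective dimension satisfies $\exc(M)\geq N$, and $\epsilon_i(R)=\tau_j(R)=N$ for all $i,j\geq0$.
\end{thm}

\begin{proof}
The module $H$ from Lemma~\ref{reduce} is nonzero. By~\ref{mf} it comes from a reduced factorization $(\varphi,\psi)$ of size $m=\beta_0(H)$. Over $Q_\p$, decompose this as the sum of $(1,f)^{\oplus r}$, $(f,1)^{\oplus s}$ and a reduced part of size $m'$. Then $\rho(H)=s$, so
$$\exc(M)=m-s=r+m'.$$
If $m'>0$, then $\exc(M)\geq N$ by Lemma~\ref{size}(a).

Suppose that $m'=0$, so that $m\geq2N$ by Lemma~\ref{size}(b). In $Q/(u)=k[\![w,t]\!]$ one has $\det(\varphi)\det(\psi)=w^{2m}$, and both factors lie in $(w,t)^m$. Hence $\det(\varphi)$ is a unit times $w^m$. After localizing at $(w)$ it is a unit times $w^{2s}$. Therefore $s=m/2$ and $\exc(M)=m/2\geq N$.

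Since $\ki(M)\geq\exc(M)$, all the invariants are at least $N$. For the reverse inequalities, let $\varphi_0$ and $\psi_0$ be the matrices of multiplication by $x$ and $y$ on $L\otimes_kA\cong A^N$. In this ring $xy=q_1$, and $wu_j=0$ in $Q$. So $(\varphi_0+w\cdot1,\psi_0+w\cdot1)$ is a factorization of $f$ of size $N$ with entries in $\p$. Its cokernel $G$ is totally reflexive, has no nonzero free summand, and satisfies $\ki(G)=N$. Thus $\epsilon_i(R)=N$ for all $i$.

The module $G/tG$ has rank zero, G-dimension one and infinite projective dimension. By~\cite[(4.1)]{SW} it satisfies $\ki(G/tG)=\ki(G)-\frank(G)=N$, so $\tau_1(R)=N$. Finally, $\tau_j(R)$ is independent of $j$ by~\cite[(5.2)]{SW}.
\end{proof}

\end{document}
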